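# Characteristic cohomotopy classes of families of 4-manifolds by linear analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Szymik's theorem that the monopole map defines natural, and hence universal, stable cohomotopy classes for families of spin$^c$ 4-manifolds. The class is represented by an explicit map on an index bundle, and one $L^2$ inequality shows that this map has compact zero set. The construction needs neither compactness of the Seiberg–Witten moduli space nor an approximation theorem for nonlinear Fredholm maps.

## 1. Introduction

Let $X$ be a closed connected oriented 4-manifold with $b_1(X)=0$ and a spin$^c$ structure $\sigma$. A *family* is a bundle $Y\to B$ with fibre $X$ whose structure group is the spin$^c$ diffeomorphism group $\operatorname{Spiff}^c(X,\sigma)$. The base $B$ is a compact ENR, for example a compact manifold or a finite CW complex.

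Choose a fibrewise metric and a fibrewise unitary connection $A$ on the determinant line. Unless stated otherwise, data on $Y$ are smooth along the fibres and depend continuously on $b\in B$ in the $C^\infty$ topology. Forms are imaginary valued. The circle $\mathbb T$ acts on spinors by multiplication.

The monopole map $\mu:\mathcal U\to\mathcal V$ and its linearisation are the maps over $B$ given by
$$
\mu(\phi,a,h)=(D_{A+a}\phi,\ F^+_{A+a}-q(\phi),\ d^*a-h),
$$
$$
\lambda(\phi,a,h)=(D_A\phi,\ d^+a,\ d^*a-h).
$$
Here $\phi$ is a positive spinor, $a$ is a 1-form and $h$ is a constant on a fibre $Y_b$. The self-dual form $q(\phi)$ is the usual square of $\phi$. Let $B^\lambda$ be the Thom spectrum of the index of $\lambda$.

**Theorem** (Szymik [Sz, Theorem 4.1]).

1. *The monopole map of a family defines a class in $\pi^0_{\mathbb T}(B^\lambda)$, independent of the metric and the connection.*
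2. *For a map $B'\to B$, the class of the pullback family is the composite of this class with $(B')^{\lambda'}\to B^\lambda$.*
3. *These classes define a universal class in $\pi^0_{\mathbb T}(\mathrm B\operatorname{Spiff}^c(X,\sigma)^\lambda)$.*

As in [Sz, §3.3], the last group is the inverse limit of the groups of the compact bases contained in the classifying space. The fibrewise forms of the theorem [Sz, Theorems 2.1, 3.1, 3.4] will be proved at the same time.

### Previous proofs

Szymik's proof rests on the work of Bauer and Furuta [BF], which builds on [Fu] and on ideas of Schwarz. It has three steps.

* Sobolev multiplication makes $\mu-\lambda$ a compact map $L^2_k\to L^2_{k-1}$ for large $k$.
* The maximum principle, $L^p$ estimates and bootstrapping show that preimages of bounded sets under $\mu$ are bounded [BF, Proposition 3.1].
* After trivialising $\mathcal V$ by Kuiper's theorem, one approximates $\mu$ in finite dimensions and shows that the approximations stabilise [BF, §2].

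The accounts in [OT], [BK] and [To] follow this scheme. Maegawa [Ma] replaces the third step by a six-functor formalism for sheaves of spectra, mainly non-equivariantly, and keeps the first two as input.

### What is new

The proof below removes all three steps. The key observation is that $\nabla q(\phi)$ is controlled by $\phi$ and $\nabla_{A+a}\phi$ with a constant independent of $a$. It follows that finitely many coefficients of $q(\phi)$ already give an a priori bound, for all connections at once (Lemma 1).

We keep only these coefficients in the curvature equation. The connection then ranges over a finite-dimensional disc bundle. Over this bundle the Dirac equation is linear, and the ordinary index bundle reduces it to finite dimensions with no error term.

The only analysis used is the Weitzenböck formula, Rellich's theorem and linear elliptic theory. To my knowledge, Lemma 1 and the resulting model (4) are new.

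The proof is complete at the end of §4. In §5 we check that the class equals the one defined in [BF] and [Sz]. Nonlinear estimates appear only in that comparison, because the older definition is phrased in terms of them. In §6 we recover Szymik's application to K3 surfaces.

## 2. Standard tools

**Spinors.** Write $\langle\ ,\ \rangle$ and $\|\ \|$ for the $L^2$ product and norm on a fibre, and $s$ for the scalar curvature. Clifford multiplication identifies $q(\phi)$ with a positive multiple of the trace-free part of $\phi\phi^*$. Different multiples amount to rescaling spinors. We choose the one for which the Weitzenböck formula [LM, Appendix D] reads
$$
\|D_{A+a}\phi\|^2=\|\nabla_{A+a}\phi\|^2+\int\tfrac s4|\phi|^2+\langle F_A^++d^+a,\ q(\phi)\rangle. \tag{1}
$$
The quadratic map $q$ is parallel for every spin$^c$ connection. So there are universal constants $c,c'>0$ such that, pointwise and for every $a$,
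$$
|q(\phi)|=c|\phi|^2,\qquad |\nabla q(\phi)|\le c'\,|\phi|\,|\nabla_{A+a}\phi|. \tag{2}
$$
Here $\nabla$ is the Levi-Civita connection.

**Index bundles.** Let $L_z$ be a continuous family of elliptic operators over a compact space. Sections $e=(e_1,\dots,e_n)$ of the target *span the cokernels* if
$$
(u,y)\longmapsto L_zu-y\cdot e(z),\qquad y\cdot e=\textstyle\sum_i y_ie_i,
$$
is onto for every $z$. The kernels of these maps then form a vector bundle [AS, §2]. It is enough that the $e_i$ be continuous in a Sobolev norm, and by elliptic regularity the bundle does not depend on the completion used.

If a sequence $e_1,e_2,\dots$ has dense span at each $z$, then every long enough initial segment spans the cokernels. Indeed, this holds at each point, and surjectivity is an open condition. On $Y$, local trivialisations and a partition of unity give sequences of self-dual forms, or of spinors, whose span is $C^0$-dense on every fibre.

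**The group $\pi^0_{\mathbb T}(B^\lambda)$.** Let $V=\mathbb R^m\oplus\mathbb C^n$, and let $j:B\times V\to\mathcal V$ be an equivariant linear map spanning the cokernels of $\lambda$. Put
$$
K_j=\{(u,y):\lambda u=jy\}.
$$
The Thom space $B^{K_j}$ is the one-point compactification of $K_j$. The group $\pi^0_{\mathbb T}(B^\lambda)$ consists of the stable equivariant homotopy classes of maps $B^{K_j}\to S^V$.

If $j$ is enlarged to $j\oplus j'$ on $V\oplus V'$, a splitting of
$$
0\to K_j\to K_{j\oplus j'}\to B\times V'\to0
$$
identifies the two descriptions by suspension. Splittings form a convex set, so these identifications are canonical and transitive. The description in [Sz, §4.1] is the case where $j$ is an inclusion.

**The Pontryagin–Thom collapse** (compare [Do]). Let $K=K_j$. Let $f:\Omega\to V$ be an equivariant map on an invariant open set $\Omega\subset K$, and suppose that $f^{-1}(0)$ is compact. Choose an invariant continuous function $\chi:K\to[0,1]$, compactly supported in $\Omega$ and equal to $1$ near $f^{-1}(0)$.

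Then $f/\chi$, read as $\infty$ where $\chi=0$, is a based map $B^K\to S^V$. The choices of $\chi$ form a convex set, so we obtain a class $[f]\in\pi^0_{\mathbb T}(B^\lambda)$. It has the following properties.

* **(C1)** The class is unchanged if $\Omega$ is shrunk around the zeros. It is also unchanged by a homotopy, defined on an open subset of $K\times[0,1]$, with compact zero set: choose $\chi$ on $K\times[0,1]$.
* **(C2)** A based map $G:B^K\to S^V$ has the same class as its restriction to a small neighbourhood of $G^{-1}(0)$. Use the homotopy $G/(1-t+t\chi)$.
* **(C3)** Suppose that $f(x,y)=(g(x,y),y)$ on an open subset of $K\oplus V'$. Then $[f]=[g(\cdot,0)]$. Indeed, $(g(x,ty),y)$ deforms $f$ to a product with the identity, and by (C2) this product represents the suspension.

## 3. The inequality

For a list $\omega=(\omega_1,\dots,\omega_m)$ of fibrewise self-dual forms on $Y$, put
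$$
Q(\phi)=\big(\langle q(\phi),\omega_1\rangle,\dots,\langle q(\phi),\omega_m\rangle\big)\in\mathbb R^m.
$$

**Lemma 1.** *There are a finite list $\omega$ spanning the cokernels of $d^+$ and a number $R>0$ such that*
$$
\|\phi\|^2+\langle d^+a,q(\phi)\rangle\ \le\ \|D_{A+a}\phi\|^2+R\,|Q(\phi)| \tag{$*$}
$$
*on every fibre, for all smooth $a$ and $\phi$.*

*Proof.* Take a sequence $\omega_1,\omega_2,\dots$ whose span is $C^0$-dense on every fibre. Given $\varepsilon>0$, we claim that for all large $m$, every self-dual form $\eta$ on every fibre satisfies
$$
\|\eta\|_{L^1}\le\varepsilon\|\nabla\eta\|_{L^1}+m\Big(\sum_{i\le m}\langle\eta,\omega_i\rangle^2\Big)^{1/2}. \tag{3}
$$

The argument is that of Ehrling's lemma. If the claim fails, there are forms $\eta_m$ on fibres $Y_{b_m}$ with
$$
\|\eta_m\|_{L^1}=1,\qquad \|\nabla\eta_m\|_{L^1}\le1/\varepsilon,\qquad |\langle\eta_m,\omega_i\rangle|\le1/m\quad(i\le m).
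$$
Pass to a subsequence with $b_m\to b$, and trivialise $Y$ near $b$. The inclusion $W^{1,1}\subset L^1$ is compact, so a further subsequence converges in $L^1$. Its limit is a self-dual form on $Y_b$ of norm one that pairs to zero with every $\omega_i$. This contradicts density, and (3) follows.

Apply (3) to $\eta=q(\phi)$. By (2) and Cauchy–Schwarz,
$$
c\|\phi\|^2\le\varepsilon c'\,\|\phi\|\,\|\nabla_{A+a}\phi\|+m|Q(\phi)|.
$$
Using $2xy\le x^2+y^2$, we get
$$
\|\phi\|^2\le(\varepsilon c'/c)^2\,\|\nabla_{A+a}\phi\|^2+(2m/c)\,|Q(\phi)|.
$$
On the other hand, let $C=\max_Y(1+|s|/4+c|F_A^+|)$. Then (1) gives
$$
\|\phi\|^2+\langle d^+a,q(\phi)\rangle\le\|D_{A+a}\phi\|^2-\|\nabla_{A+a}\phi\|^2+C\|\phi\|^2.
$$
Choose $\varepsilon$ with $C(\varepsilon c'/c)^2\le1$. Then choose $m$ so large that (3) holds and $\omega_1,\dots,\omega_m$ span the cokernels of $d^+$. The last two inequalities give $(*)$ with $R=2mC/c$. ∎

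## 4. Proof of the theorem

### The class

Take $\omega$ and $R$ as in Lemma 1, and put
$$
N=\{(a,v):\ v\in\mathbb R^m,\ d^*a=0,\ d^+a=v\cdot\omega\}\longrightarrow B.
$$
This is the kernel bundle for the real part of $\lambda$, since $d^*a=h$ forces $h=0$. As $b_1(X)=0$, the form $a$ is determined by $v$. So $|v|$ is a norm on $N$, and the disc bundle $N_R=\{|v|\le R\}$ is compact.

By §2 there are negative spinors $\psi=(\psi_1,\dots,\psi_n)$ on $Y$ that span the cokernels of $D_{A+a}$ for all $(a,v)\in N_R$. We allow any continuous families of $L^2$ spinors with this property. Call $(\omega,R,\psi)$ a *system*. It gives a complex vector bundle
$$
E=\{(a,v,\phi,w):\ (a,v)\in N_R,\ w\in\mathbb C^n,\ D_{A+a}\phi=w\cdot\psi\}\longrightarrow N_R.
$$

Let $E_0\to B$ be its restriction to the zero section. By homotopy invariance of vector bundles, there is a complex bundle isomorphism $\tau:E\to N_R\times_BE_0$ that is the identity over the zero section. It identifies $E$ with the subset $\{|v|\le R\}$ of
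$$
N\oplus E_0=K_j,\qquad\text{where } j(v,w)=(w\cdot\psi,\ v\cdot\omega,\ 0).
$$

Define the equivariant map
$$
f:E\to\mathbb R^m\oplus\mathbb C^n,\qquad f(a,v,\phi,w)=(v-Q(\phi),\ w). \tag{4}
$$
Then
$$
jf=\Big(D_{A+a}\phi,\ \ d^+a-\sum_i\langle q(\phi),\omega_i\rangle\,\omega_i,\ \ 0\Big).
$$
Thus $f$ is the monopole map, with $q(\phi)$ replaced by a finite expansion and with the constant term $F_A^+$ subtracted, as in [BK].

At a zero of $f$, the spinor $\phi$ is harmonic, hence smooth, and $\langle d^+a,q(\phi)\rangle=v\cdot Q(\phi)=|v|^2$. So $(*)$ becomes
$$
\|\phi\|^2+|v|^2\le R|v|.
$$
The zero set is therefore closed and bounded in $E$, hence compact. It lies in the open set $\{|v|<R\}$: this follows from the inequality if $\phi\ne0$, and from $v=Q(\phi)$ if $\phi=0$.

**The class of the family is $[f]\in\pi^0_{\mathbb T}(B^\lambda)$.**

### Independence of the system

Two choices of $\tau$ differ by a family $g(a,v)$ of automorphisms of the fibres of $E_0$, with $g(0,0)=1$. The homotopy $g(ta,tv)$ shows that they give the same class. Decreasing $R$, as long as $(*)$ still holds, only shrinks the domain of $f$ around its zeros.

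Adding forms to $\omega$ can only increase $|Q|$, so it preserves $(*)$. Any two systems therefore have a common enlargement: concatenate the lists, take the larger radius, and add further spinors if necessary. So it suffices to compare two systems of the form $(\omega,R,\psi)$ and $((\omega,\omega'),R,(\psi,\psi'))$. Write $j$ and $j\oplus j'$ for their linear maps, and consider
$$
((\omega,t\omega'),\ R,\ (\psi,t\psi')),\qquad 0\le t\le1.
$$

Inequality $(*)$ holds for all $t$. For $t=0$, the forms $a$ in the disc bundle are those of the first system, and $\psi$ spans their cokernels. For $t>0$, they are among those of the second system, and $(\psi,t\psi')$ spans their cokernels.

We thus have a system for the pullback family over $B\times[0,1]$. A splitting $K_{j\oplus tj'}\cong K_j\oplus V'$ over $B\times[0,1]$ turns its map (4) into a homotopy with compact zero set. At $t=1$ this is the map of the second system. At $t=0$ it is
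$$
(v-Q(\phi),\ w,\ v',\ w'),
$$
the product of the map of the first system with the identity of $V'$. By (C1) and (C3) the two classes agree.

### Naturality and the universal class

A system pulls back along any map $B'\to B$ to a system for the pullback family. So do $E$, $\tau$, $f$ and the cutoff $\chi$. With these choices the representative over $B'$ is exactly the composite
$$
(B')^{K'}\longrightarrow B^{K}\xrightarrow{\ f/\chi\ }S^V,
$$
where $K'$ is the pullback of $K=K_j$. This proves part 2.

Any two choices of metric and connection extend to a choice over $B\times[0,1]$. Restriction to either end is an isomorphism of cohomotopy groups, and by part 2 the two classes are the restrictions of one class. This completes part 1.

By part 2, the classes of the restrictions of the universal family to compact bases are compatible. They form an element of the inverse limit, which proves part 3.

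Finally, a based map $B^K\to S^V$ is the same as a fibrewise based map $S^K_B\to B\times S^V$, and likewise for homotopies. So the fibrewise statements hold as well. ∎

## 5. Agreement with the earlier definition

Nothing above depends on this section.

**Proposition 2.** *The class $[f]$ equals the class defined in [BF] and [Sz].*

We first recall that definition. Complete $\mathcal U$ and $\mathcal V$ in $L^2_k$ and $L^2_{k-1}$ with $k>4$, and write $|\cdot|$ for these norms. Then $\mu-\lambda$ is compact. Trivialise $\mathcal V$ equivariantly. Let $V$ be a large finite-dimensional subrepresentation of the fibre, with orthogonal projection $P$.

The earlier class is represented by $\rho_V\mu$ on $\lambda^{-1}(V)$, where $\rho_V$ is the retraction of [BF, §2]. This map vanishes exactly where $P\mu=0$ and $|\mu|<1$. On $\{|\mu|<1\}$ it is a positive multiple of $P\mu$.

The definition presupposes that $\{|\mu|\le1\}$ lies in some ball bundle $\{|u|<r\}$. For large $V$ we have $|(1-P)(\mu-\lambda)|<1$ on this ball bundle. So by (C1) and (C2), for any large $r$ and then any large $V$, the earlier class is
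$$
\big[\,P\mu:\ \lambda^{-1}(V)\cap\{|u|<r\}\to V\,\big]. \tag{5}
$$

*Proof of Proposition 2.* For $u=(\phi,a,h)$ and $0\le t\le1$, put
$$
\kappa_t(u)=\big(\tfrac12a\cdot\phi,\ t(F_A^+-q(\phi)),\ 0\big),\qquad
\mu_t(u)=\lambda u+\kappa_t(u)-(1-t)\,Q(\phi)\cdot\omega.
$$
Then $\mu_1=\mu$, and every zero of $f$ gives a zero of $\mu_0$.

**Step 1: the zeros of the maps $\mu_t$ are uniformly bounded.** Write $q=q(\phi)$ and $Q=Q(\phi)$. Note that $|Q|$ is at most a constant times $\|q\|$. So at a zero of $\mu_t$,
$$
\langle d^+a,q\rangle=t\big(\|q\|^2-\langle F_A^+,q\rangle\big)+(1-t)|Q|^2\ \ge\ \delta|Q|^2-\tfrac12\|F_A^+\|^2
$$
for a fixed $\delta>0$. Inequality $(*)$ extends by continuity to $L^2_k$, and it now bounds $\|\phi\|$ and $|Q|$.

The spinor $\phi'=\sqrt t\,\phi$ satisfies
$$
D_{A+a}\phi'=0,\qquad d^*a=0,\qquad F^+_{A+a}=q(\phi')+(1-t)(F_A^++Q\cdot\omega).
$$
These are the Seiberg–Witten equations with a perturbation bounded in every $C^l$, so the usual argument [KM] applies:

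* The pointwise Weitzenböck formula at a maximum of $|\phi'|$ bounds $\|\phi'\|_\infty$.
* The $L^p$ estimate for $d^+\oplus d^*$, with $p>4$, then bounds $\|a\|_\infty$.
* Since $L^2_i\cap L^\infty$ is an algebra, the elliptic estimate bounds $(\phi',a)$ in each $L^2_i$ by induction.

With $a$ and $\|\phi\|$ bounded, the linear equation $D_A\phi=-\frac12a\cdot\phi$ bounds $\phi$ in $L^2_k$.

**Step 2: choices.** Take $r$ larger than the norms of all these zeros. There is $\varepsilon>0$ with $|\mu_t(u)|\ge\varepsilon$ whenever $|u|=r$. Otherwise, compactness of $\mu_t-\lambda$ and the Fredholm property of $\lambda$ would give a sequence converging to a zero of norm $r$.

Increase $R$ so that $|Q(\phi)|<R$ for $|u|\le r$. By compactness, we can take $V=V_{\mathbb R}\oplus V_{\mathbb C}$ in (5) so large that

* $|(1-P)\kappa_t(u)|<\varepsilon$ for all $t$ and all $|u|\le r$;
* $V_{\mathbb C}$ spans the cokernels of $D_{A+a}$ for $(a,v)\in N_R$.

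Use a basis of $V_{\mathbb C}$ as the list $\psi$.

**Step 3: two homotopies.** Consider the bundle
$$
\{(u,y,v):\ y\in V,\ v\in\mathbb R^m,\ \lambda u=y+v\cdot\omega\}.
$$
On its subset $\{|u|\le r\}$ take the maps
$$
\big(y+P\kappa_t(u),\ \ v-(1-t)Q(\phi)\big).
$$
At a zero we have $\mu_t(u)=(1-P)\kappa_t(u)$, so $|u|<r$. Also $y$ and $v$ are bounded there. Hence (C1) applies.

At $t=1$ the last component is the coordinate $v$. Removing it by (C3) leaves (5). At $t=0$ the $V_{\mathbb R}$-component is the coordinate $y_{\mathbb R}$. Removing it by (C3) leaves
$$
(v-Q(\phi),\ PD_{A+a}\phi) \tag{6}
$$
on the subset $\{|u|<r\}$ of $N\oplus E_0$. All zeros of (6) have $|v|<R$.

For the second homotopy, take $(a,v)\in N_R$ and $e\in E_0$, and let $\phi$ be the spinor component of $\tau^{-1}(ta,tv,e)$. Then $D_{A+ta}\phi\in V_{\mathbb C}$. Use formula (6) with this $\phi$, on the set where $u=(\phi,a,0)$ has $|u|\le r$. At a zero,
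$$
\mu_0(u)=\big((1-P)D_{A+a}\phi,\ 0,\ 0\big)=(1-t)(1-P)\kappa_0(u).
$$
So again the zeros form a compact set on which $|u|<r$ and $|v|<R$.

At $t=0$ this homotopy is the previous map. At $t=1$ it is $f$, restricted to a neighbourhood of all its zeros. By (C1), the class (5) equals $[f]$. ∎

## 6. Families of K3 surfaces

The model (4) also gives Szymik's application, which Baraglia and Konno [BK] have since generalised.

**Corollary 3** ([Sz, Theorem 5.2]). *For a family over $B=S^2$ whose fibre is a K3 surface with its spin structure, the Dirac index bundle has even degree.*

*Proof.* Here $E_0$ has rank $n+2$. The coordinate $v$ embeds $N$ in $B\times\mathbb R^m$, and the quotient is the rank 3 bundle $H^+$ of harmonic self-dual forms. This bundle is trivial because $B$ is simply connected. So $N$ is stably trivial, and there is an arbitrarily small section $\eta$ of $B\times\mathbb R^m$ that is nowhere in $N$.

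Restrict $f$ to a compact invariant neighbourhood of its zeros. For small $\eta$, the zeros of $f-(\eta,0)$ lie in the interior, and $\mathbb T$ acts freely on them. After a small equivariant perturbation, this map is smooth near its zeros and transverse to $0$. The quotient of its zero set is then a closed surface $M$, with a projection $p:M\to B$. The circle action gives a line bundle $L$ on $M$, and
$$
TM\oplus\mathbb R^{m+1}\oplus L^{\oplus n}\cong p^*(TB\oplus N)\oplus(p^*E_0\otimes L).
$$
Hence $M$ is orientable, and modulo 2 we have
$$
0=w_2(M)=p^*c_1(E_0)+2c_1(L).
$$
By Proposition 2 and [BF, Theorem 1.1], the mod 2 degree of $p$ is the Seiberg–Witten invariant of the fibre. For K3 this is $\pm1$ [Wi]. So $c_1(E_0)$ is even. ∎
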